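\documentclass[prd,aps,nofootinbib,preprint,eqsecnum]{revtex4-1}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Instability of the Einstein Static Universe in $f(T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the closed and open Einstein static universe in $f(T)$ gravity for a general
function $f$ and a barotropic fluid with sound speed $c_s$. All linear modes of the metric
and the fluid in the closed universe are bounded if and only if
$1/5<c_s^2<(2Tf''/f'-1)/3$. We prove that this stability does not survive in the full theory.
For every $c_s^2>-1/3$ in the closed case, and every $c_s^2$ in the open case, we construct
exact solutions that leave the static state exponentially fast. Hence, no Einstein static
universe with $f'\neq0$ is stable, whatever the form of $f$.
\end{abstract}

\maketitle

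\section{Introduction}
\label{sec:intro}

In the emergent scenario, the big bang is replaced by an Einstein static phase in the
infinite past~\cite{EM}. In general relativity (GR), this phase is unstable against
homogeneous perturbations if the sound speed obeys $c_s^2>-1/3$~\cite{Eddington}, and against
inhomogeneous ones unless $c_s^2>1/5$~\cite{Harrison,Gibbons,BEMT}. It is also unstable in
generic $f(R)$ models~\cite{SB}.

A different outcome has been reported in $f(T)$ gravity~\cite{BF,Linder}, whose Lagrangian
is a function of the teleparallel torsion scalar. In Ref.~\cite{WuYu}, closed and open static
solutions were found to be stable against linear, homogeneous and isotropic perturbations,
and inhomogeneous perturbations were left as an open problem. In Ref.~\cite{LLG}, the same
criterion gave large stable regions in two exponential models; see also Ref.~\cite{ST}.
The general linear perturbation equations on curved Friedmann--Robertson--Walker (FRW)
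backgrounds were derived in Ref.~\cite{Baha}, with the conclusion that the theory is strongly
coupled there. Indeed, $f(T)$ gravity lacks local Lorentz invariance~\cite{LSB}, and the
Lorentz modes of the vierbein are poorly described by linear theory. They can make the
evolution nonunique on spatially flat backgrounds~\cite{Ong,Izumi}. They can also be used to
make $T$ constant, so that a solution of GR solves the $f(T)$
equations~\cite{TB,BFG,GG}.

We borrow this last idea. By itself it says nothing about stability, because a vierbein with
constant $T$ may be singular or far from the background. The new step is to construct such
vierbeins that are smooth on all of space and converge to the static vierbein, with all
derivatives, as $t\to-\infty$. For any smooth $f$ with $f'\neq0$ at the static point, we find
the following.
\begin{enumerate}
\item[(i)] The closed universe is linearly stable if and only if $1/5<c_s^2<(2Tf''/f'-1)/3$.
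\item[(ii)] The closed universe is nonlinearly unstable whenever $c_s^2>-1/3$, and thus in
the whole window (i).
\item[(iii)] The open universe is nonlinearly unstable for every $c_s^2$.
\end{enumerate}
Together, these results remove all the stable regions of Refs.~\cite{WuYu,LLG} and show that
no other $f$ can restore them. The main results are (ii) and (iii), which to our knowledge
are new.

We set up the field equations in Sec.~\ref{sec:form} and derive the linear spectrum of the
static universe in Sec.~\ref{sec:static}. The exponential models are treated in
Sec.~\ref{sec:exp}. In Sec.~\ref{sec:runaway}, we construct the exact unstable solutions, and
in Sec.~\ref{sec:osc}, we turn to the oscillating universe. Section~\ref{sec:concl} contains
our conclusions.

\section{Formulation of $f(T)$ Gravity}
\label{sec:form}

Let $e_A$ be the vierbein, with $g(e_A,e_B)=\eta_{AB}={\rm diag}(-1,1,1,1)$. We denote the
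Levi-Civita derivative by $\nabla$ and its curvature scalar by $R$. The contorsion and its
trace are
\begin{equation}
K^\lambda{}_{\nu\mu}=\eta^{AB}e_A^\lambda\nabla_\mu e_{B\nu}\,,\qquad
U^\lambda=K^{\lambda\mu}{}_\mu=\eta^{AB}(\nabla\cdot e_A)\,e_B^\lambda\,.
\end{equation}
The torsion scalar is given by the standard identity~\cite{LSB}
\begin{equation}
T=R+2\nabla\cdot U\,,
\label{eq:T}
\end{equation}
where the sign is chosen so that $T$ has the same value as in Refs.~\cite{WuYu,LLG}. The
action is
\begin{equation}
I=\frac1\kappa\int\sqrt{-g}\,f(T)\,d^4x+I_{\rm m}\,,\qquad\kappa=16\pi G\,.
\label{eq:action}
\end{equation}
The matter is a minimally coupled perfect fluid with conserved stress tensor
$\Theta_{\mu\nu}$ and a smooth equation of state $p(\rho)$.

Under a variation $\delta e_A^\mu=\xi^\mu{}_\nu e_A^\nu$ with trace $\xi$, we have
$\delta g^{\mu\nu}=2\xi^{(\mu\nu)}$, $\delta\ln\sqrt{-g}=-\xi$ and
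\begin{align}
\delta R&=2R_{\mu\nu}\xi^{\mu\nu}+2\Box\xi-2\nabla_\mu\nabla_\nu\xi^{(\mu\nu)}\,,\nonumber\\
\delta U^\lambda&=\nabla_\mu\xi^{\mu\lambda}-\nabla^\lambda\xi
+\xi^{\mu\nu}K^\lambda{}_{\nu\mu}+\xi^{\lambda\nu}U_\nu\,.
\end{align}
The second derivatives cancel in Eq.~(\ref{eq:T}), leaving
\begin{equation}
\delta T=2R_{\mu\nu}\xi^{\mu\nu}
+2\nabla_\lambda\left(\xi^{\mu\nu}K^\lambda{}_{\nu\mu}+\xi^{\lambda\nu}U_\nu\right)
-2U^\lambda\partial_\lambda\xi\,.
\label{eq:dT}
\end{equation}
With $F\equiv f'(T)$, the sixteen field equations are therefore
\begin{equation}
FG_{\mu\nu}+\frac12(TF-f)g_{\mu\nu}
+\left(g_{\mu\nu}U^\lambda-\delta^\lambda_\mu U_\nu-K^\lambda{}_{\nu\mu}\right)\partial_\lambda F
=\frac\kappa2\Theta_{\mu\nu}\,.
\label{eq:field}
\end{equation}
If $T$ is constant and $F\neq0$, all of them reduce to the Einstein equations
\begin{equation}
\mathcal E_{\mu\nu}\equiv G_{\mu\nu}+\Lambda g_{\mu\nu}-\frac{\kappa}{2F}\Theta_{\mu\nu}=0\,,
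\qquad\Lambda=\frac{TF-f}{2F}\,.
\label{eq:GR}
\end{equation}

To compute $T$, we write $e_A=O_A{}^BE_B$, where $E_B$ is a convenient orthonormal frame and
$O$ is a position-dependent Lorentz matrix. The product rule gives
\begin{equation}
U=\eta^{AB}(\nabla\cdot E_A)E_B+\omega^{AB}(E_B)\,E_A\,,\qquad
\omega^{AB}\equiv\eta^{CD}O_C{}^A\,dO_D{}^B\,.
\label{eq:U}
\end{equation}
Here, $\omega^{AB}$ is the flat spin connection in the frame $E_A$. In the same frame,
$K^{AB}{}_\mu dx^\mu$ equals $\omega^{AB}$ minus the Levi-Civita connection form.

We keep $f$ general. As examples, we use the two models of Ref.~\cite{LLG},
\begin{align}
f(T)&=T+\alpha T\left(1-e^{\beta T_0/T}\right),\label{eq:I}\\
f(T)&=T+\alpha T_0\left(1-e^{\beta T^2/T_0^2}\right),\label{eq:II}
\end{align}
in which $T_0$ is the torsion scalar of the static solution.

\section{Einstein Static Universe and Its Linear Modes}
\label{sec:static}

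Let $\sigma^i$ be an orthonormal coframe on the unit three-sphere ($k=1$) or on hyperbolic
space ($k=-1$), with dual vectors $X_i$ and Levi-Civita forms $\Gamma^{ij}$. The FRW metric is
\begin{equation}
ds^2=-dt^2+a^2(t)\,\delta_{ij}\sigma^i\sigma^j\,.
\label{eq:FRW}
\end{equation}
Its homogeneous and isotropic vierbeins~\cite{FF,HJKP,Baha} are $e_A=O_A{}^BE_B$ with
$E_0=\partial_t$ and $E_i=X_i/a$, where the time-independent matrix $O$ is determined, up to
a constant Lorentz transformation, by
\begin{equation}
\omega^{0i}=s\,\sigma^i\,,\qquad\omega^{ij}=\Gamma^{ij}+\lambda\,\epsilon_{ijl}\sigma^l\,.
\label{eq:omega}
\end{equation}
Flatness of $\omega$ requires $\lambda s=0$ and $\lambda^2-s^2=k$, and the sign of $\lambda$
is a choice of orientation. The closed vierbein of Refs.~\cite{WuYu,LLG} has
$(\lambda,s)=(1,0)$. Their open vierbein is complex, with $(\lambda,s)=(i,0)$. We also treat
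the real open vierbeins, $(\lambda,s)=(0,\pm1)$. In all cases, $U=3(s/a-H)\partial_t$ with
$H=\dot a/a$, so that $T=6k/a^2-6H^2+12sH/a$.

For $a=a_0$, Eq.~(\ref{eq:field}) gives the known static conditions~\cite{WuYu}
\begin{equation}
T_0=\frac{6k}{a_0^2}\,,\qquad f_0=\kappa\rho_0\,,\qquad
\frac{4kF_0}{a_0^2}=\kappa(\rho_0+p_0)\,.
\label{eq:static}
\end{equation}
We assume throughout that $f$ is smooth near $T_0$ and that $F_0\neq0$, and we define
\begin{equation}
m=\frac{T_0f''(T_0)}{F_0}\,,\qquad c_s^2=\frac{dp}{d\rho}(\rho_0)\,.
\end{equation}

We write a perturbed vierbein as $(\delta^\mu_\nu+\xi^\mu{}_\nu)e_A^\nu$ and measure
$\xi^\mu{}_\nu$ in the rest frame of the static fluid. We call the universe \emph{linearly
stable} if every gauge-invariant linear mode of the metric and the fluid is bounded in time.
We call it \emph{nonlinearly unstable} if there is a smooth exact solution, whose fluid has
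nonzero expansion or shear, such that $\xi^\mu{}_\nu$ and the fluid perturbations tend to
zero with all derivatives, uniformly in space, as $t\to-\infty$. Time translates of such a
solution start arbitrarily close to the static state in any $C^N$ norm, and all reach the same
finite expansion or shear. This is instability in the sense of Lyapunov, and it is visible to
observers who measure only the metric and the fluid.

We now linearize around the closed universe, keeping all sixteen components of
$\xi^{\mu\nu}$. This is the static case of the system in Ref.~\cite{Baha}, but it is simple
enough to derive directly. The background has $U=0$ and $K_{ijl}=\epsilon_{ijl}/a_0$ in
orthonormal components, and the other components of $K$ vanish. Thus, the $\partial_\lambda F$
term in Eq.~(\ref{eq:field}) is purely antisymmetric at first order. With
$\chi\equiv\delta F/F_0=m\,\delta T/T_0$, the antisymmetric and symmetric parts read
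\begin{equation}
D_i\chi=0\,,\qquad\delta\mathcal E_{\mu\nu}=-\frac{2\chi}{a_0^2}\,h_{\mu\nu}\,.
\label{eq:lin}
\end{equation}
Here, $h_{\mu\nu}$ is the spatial metric, $D_i$ is its covariant derivative, and $F$ and
$\Lambda$ in $\mathcal E_{\mu\nu}$ are held at their static values. Hence, $\chi$ depends on
time only. By Eq.~(\ref{eq:static}), it acts as an extra pressure $-(\rho_0+p_0)\chi$.

From Eq.~(\ref{eq:dT}), we obtain
\begin{equation}
\delta T=\frac{4}{a_0^2}\,\xi^i{}_i+\frac4{a_0}D^lv_l\,,\qquad
v_l=\frac12\epsilon_{lji}\xi^{ij}\,.
\label{eq:dTstatic}
\end{equation}
Let $-3\delta a$ be the spatial average of $\xi^i{}_i$, so that $\delta a$ is the fractional
change of the radius. Averaging Eq.~(\ref{eq:dTstatic}) gives $\chi=-2m\,\delta a$.
Conversely, take any perturbation of the metric and the fluid that obeys Eq.~(\ref{eq:lin})
with this $\chi$. The rotation $v_l$ does not affect the metric, and we can cancel the
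inhomogeneous part of $\delta T$ by setting $v_l=D_l\phi$ and solving a Poisson equation for
$\phi$. All the linearized equations then hold. Therefore, apart from the constant scalar
harmonic, the modes of the metric and the fluid are exactly those of GR.

In GR, the vector and tensor modes are neutrally stable for every equation of
state~\cite{BEMT}. For the scalar modes, let $\Delta=\delta\rho/(\rho_0+p_0)$, and let $u$ be
the fluid velocity. The conservation laws give $\nabla\cdot u=-\dot\Delta$ and the
acceleration $-c_s^2D_i\Delta$. The Raychaudhuri equation then becomes
\begin{equation}
\ddot\Delta=c_s^2D^2\Delta+\frac{(1+3c_s^2)\Delta-3\chi}{a_0^2}\,.
\end{equation}
We expand in harmonics, $D^2=-\ell(\ell+2)/a_0^2$. For $\ell=0$, the constraint
$\delta\mathcal E_{00}=0$ gives $\Delta=-3\delta a$. As in GR, the $\ell=1$ mode is pure
gauge, while for $\ell\geq2$ the constraints express the other gauge-invariant scalars through
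$\Delta$ and $\dot\Delta$. We find $\ddot\Delta=\gamma_\ell^2\Delta$, with
\begin{equation}
a_0^2\gamma_0^2=1+3c_s^2-2m\,,\qquad
a_0^2\gamma_\ell^2=1-c_s^2\left[\ell(\ell+2)-3\right]\quad(\ell\geq2)\,.
\label{eq:rates}
\end{equation}
The first rate is the one used in Refs.~\cite{WuYu,LLG}, and the second is independent of $f$.
Requiring all the $\gamma_\ell^2$ to be negative, we conclude that \emph{the closed universe
is linearly stable if and only if}
\begin{equation}
\frac15<c_s^2<\frac{2m-1}{3}\,.
\label{eq:window}
\end{equation}

\section{Conditions for Linearly Stable Solutions}
\label{sec:exp}

For $p=\mathsf w\rho$, we have $c_s^2=\mathsf w$, and Eq.~(\ref{eq:static}) implies
\begin{equation}
F_0-\frac{f_0}{T_0}=\frac{1+3\mathsf w}{3(1+\mathsf w)}\,F_0\,.
\label{eq:diff}
\end{equation}

\subsection{The first exponential model}

For Eq.~(\ref{eq:I}), the left-hand side of Eq.~(\ref{eq:diff}) is $\alpha\beta e^\beta$, and
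$T_0f''(T_0)=-\alpha\beta^2e^\beta$. Thus, $m=-\beta(1+3\mathsf w)/[3(1+\mathsf w)]$, and
Eq.~(\ref{eq:window}) becomes
\begin{equation}
\frac15<\mathsf w<-1-\frac{2\beta}{3}\,.
\end{equation}
This range is nonempty for $\beta<-9/5$, and it contains radiation for $\beta<-2$. The closed
example of Ref.~\cite{LLG}, with $\beta=-2$ and $\mathsf w=0$, lies outside it: all its
density modes with $\ell\geq2$ grow as $e^{t/a_0}$.

\subsection{The second exponential model}

For Eq.~(\ref{eq:II}), the left-hand side of Eq.~(\ref{eq:diff}) is
$-\alpha(1-e^\beta+2\beta e^\beta)$, and $T_0f''(T_0)=-2\alpha\beta(1+2\beta)e^\beta$. A closed
static solution is then linearly stable exactly for
\begin{equation}
\frac15<\mathsf w<\frac{4\beta(1+2\beta)e^\beta}{3(1-e^\beta+2\beta e^\beta)}-1\,.
\end{equation}
For $\beta=1$, for instance, this includes all of $1/5<\mathsf w\leq1$.

Both models thus contain universes whose metric and fluid pass every linear test. We show next
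that these universes are nevertheless unstable.

\section{Runaway Einstein Universe}
\label{sec:runaway}

Given an orthonormal frame $(u,\tilde E_1,\tilde E_2,n)$ with $u=\partial_t$, we boost along
$n$ with rapidity $\psi(t)$ and rotate about $n$ by an angle $\theta(t)$:
\begin{align}
E_0&=\cosh\psi\,u+\sinh\psi\,n\,,&E_1&=\cos\theta\,\tilde E_1+\sin\theta\,\tilde E_2\,,\nonumber\\
E_3&=\sinh\psi\,u+\cosh\psi\,n\,,&E_2&=-\sin\theta\,\tilde E_1+\cos\theta\,\tilde E_2\,.
\label{eq:twist}
\end{align}
The vierbein is $e_A=O_A{}^BE_B$, with the \emph{same} matrix $O$ as in the background. Thus,
$\omega^{AB}$ is still given by Eq.~(\ref{eq:omega}), and $\delta^\mu_\nu+\xi^\mu{}_\nu$ is the
linear map that takes $(\partial_t,X_i/a_0)$ to $(E_0,E_i)$. We take a solution of
Eq.~(\ref{eq:GR}), with the constants evaluated at $T_0$, that leaves the static state. We then
choose $\theta$ and $\psi$ so that $T=T_0$ everywhere. The result solves
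Eq.~(\ref{eq:field}) exactly.

\subsection{The closed universe}

On $S^3=SU(2)$, we choose the global invariant coframe with
$d\sigma^i=\epsilon_{ijl}\sigma^j\wedge\sigma^l$. The $X_i$ are then divergence-free Killing
fields, whose handedness is opposite to that of the background triad $e_i$. We have
$\Gamma^{ij}=\epsilon_{ijl}\sigma^l$, so that $\omega^{ij}=2\epsilon_{ijl}\sigma^l$ and
$\omega^{0i}=0$. For the metric (\ref{eq:FRW}), we take $\tilde E_{1,2}=X_{1,2}/a$ and
$n=X_3/a$. The resulting vierbein is real and smooth on the whole sphere. Its torsion is
homogeneous and axisymmetric, so it belongs to the Bianchi IX geometries classified in
Ref.~\cite{Hohmann}.

The nonzero terms in Eq.~(\ref{eq:U}) come from
\begin{gather}
\nabla\cdot E_0=3H\cosh\psi+\dot\psi\sinh\psi\,,\qquad
\nabla\cdot E_3=3H\sinh\psi+\dot\psi\cosh\psi\,,\nonumber\\
\omega^{3B}(E_B)=2\left[\sigma^2(E_1)-\sigma^1(E_2)\right]=\frac{4\sin\theta}{a}\,,
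\end{gather}
leading to
\begin{equation}
U=-3H\,u+\dot\psi\,n+\frac{4\sin\theta}{a}\left(\sinh\psi\,u+\cosh\psi\,n\right).
\end{equation}
The terms along $n$ have no divergence. Using $R=6(\dot H+2H^2+a^{-2})$ in Eq.~(\ref{eq:T}),
we obtain the key identity
\begin{equation}
T=\frac6{a^2}-6H^2+\frac8{a^3}\frac{d}{dt}\left(a^2\sin\theta\sinh\psi\right).
\label{eq:key}
\end{equation}

Next, let $\rho(a)$ solve $a\,d\rho/da=-3(\rho+p)$ with $\rho(a_0)=\rho_0$. For $\dot a\neq0$,
Eq.~(\ref{eq:GR}) is equivalent to
\begin{equation}
\dot a^2=P(a)\equiv-1+\frac{\Lambda a^2}{3}+\frac{\kappa\rho(a)a^2}{6F_0}\,.
\label{eq:P}
\end{equation}
From Eq.~(\ref{eq:static}), we get $P(a_0)=P'(a_0)=0$ and $P''(a_0)=2\gamma^2$, where
\begin{equation}
\gamma=\frac{\sqrt{1+3c_s^2}}{a_0}\,.
\label{eq:gamma}
\end{equation}
Suppose that $c_s^2>-1/3$, and put $x=a/a_0-1$. Near $x=0$, we can write
$P=a_0^2x^2\nu^2(x)$ with $\nu$ smooth and $\nu(0)=\gamma$. Equation~(\ref{eq:P}) is solved by
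$\dot x=x\,\nu(x)$, which has solutions of either sign with $|x|\sim e^{\gamma t}$ as
$t\to-\infty$. These are Eddington's solutions~\cite{Eddington}.

By Eq.~(\ref{eq:key}), we have $T=T_0$ at all times if
\begin{equation}
\sin\theta\sinh\psi=W\equiv\frac{3}{4a^2}\int_{-\infty}^ta
\left(\frac{a^2}{a_0^2}-1+\dot a^2\right)dt'\,.
\label{eq:W}
\end{equation}
The integrand is $x$ times a smooth function of $x$, and $dt=dx/(x\nu)$. Hence, the integral
converges, and $W$ is also $x$ times a smooth function of $x$. We solve Eq.~(\ref{eq:W}) by
\begin{equation}
\tan\theta=\sqrt{|x|}\,,\qquad\sinh\psi=W\sqrt{\frac{1+|x|}{|x|}}\,.
\label{eq:choice}
\end{equation}
For a fixed sign of $x$, both $\theta$ and $\psi$ are $\sqrt{|x|}$ times a smooth function of
$x$. The operator $d/dt=x\nu\,d/dx$ preserves this form. Therefore, $\theta$, $\psi$ and all
their derivatives are $O(e^{\gamma t/2})$, while $x$, $\rho-\rho_0$ and all their derivatives
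are $O(e^{\gamma t})$. The expansion $3H$ is nonzero. We have thus proved that \emph{for every
$f$, the closed universe with $c_s^2>-1/3$ is nonlinearly unstable.}

The rate (\ref{eq:gamma}) does not contain $m$, so the stabilizing term in
Eq.~(\ref{eq:rates}) has disappeared. Linear theory misses this because it drops the product
$\theta\psi$ in Eq.~(\ref{eq:key}), which is as large as $x$ on our solution.

For $p=\mathsf w\rho$ with $\mathsf w>-1/3$, both $\rho_0/F_0$ and
$\Lambda=(1+3\mathsf w)/[(1+\mathsf w)a_0^2]$ are positive. The function $P$ is then strictly
convex, and the expanding solution continues forever, with $H^2\to\Lambda/3$. For radiation,
the integrals are elementary:
\begin{equation}
a(t)=a_0\sqrt{1+e^{\sqrt2\,t/a_0}}\,,\qquad\sin\theta\sinh\psi=\frac34\,\dot a\,.
\end{equation}
As a check, Eq.~(\ref{eq:key}) now gives $T=6(\ddot a/a+H^2+a^{-2})=R$, and the trace of
Eq.~(\ref{eq:GR}) gives $R=4\Lambda=6/a_0^2=T_0$.

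The runaway does not rely on exact homogeneity. Fix an interval $t_1\leq t\leq t_2$, and let
$g$ be any smooth solution of Eq.~(\ref{eq:GR}) that is sufficiently close in $C^3$ to the
runaway metric on this interval. Orthonormalize $(u,\tilde E_1,\tilde E_2,n)$ with respect to
$g$, keep $\theta(t)$, and let $\psi$ depend on all four coordinates. Derivatives of $\psi$
enter Eq.~(\ref{eq:U}) only through $u(\psi)\,n-n(\psi)\,u$, whose divergence contains no
second derivatives of $\psi$. Thus, $T=T_0$ is a single quasilinear equation
$V^\mu\partial_\mu\psi=Z$, whose coefficients depend on $\psi$ and on $g$ with its first two
derivatives. For the unperturbed metric, $V^t=8\sin\theta\cosh\psi/a\neq0$, and the
characteristics that start from the constant value $\psi(t_1)$ map the initial sphere
diffeomorphically onto each later one. This property persists under $C^1$-small changes of the
coefficients. The method of characteristics then gives a smooth $\psi$ on the whole interval,
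so $g$ is also the metric of an $f(T)$ solution.

\subsection{The open universe}

For $k=-1$, we use homogeneous gravitational waves of Bianchi type VII$_h$, the class in which
Collins and Hawking found the expanding open universe to be unstable~\cite{CH}. In coordinates
$(x^1,x^2,z)$, let $\sigma^I=e^zdx^I$ for $I=1,2$, and $\sigma^3=dz$. We fix a real $q\neq0$ and
consider
\begin{equation}
ds^2=-dt^2+a_\parallel^2(t)\,dz^2+a_\perp^2(t)\left(e^{Q}\right)_{IJ}\sigma^I\sigma^J\,,\qquad
Q_{11}+iQ_{12}=\zeta(t)\,e^{iqz}\,,
\label{eq:VII}
\end{equation}
where $Q$ is real, symmetric and traceless. The fluid has velocity $\partial_t$ and density
$\rho(t)$. The spatial metric is the most general one that is invariant under translations of
$x^I$, under $x^I\to-x^I$, and under
\begin{equation}
z\to z+c\,,\qquad x^1+ix^2\to e^{-c+iqc/2}(x^1+ix^2)\,.
\end{equation}

We first solve Eq.~(\ref{eq:GR}). The tensor $\mathcal E_{ij}$ has the same symmetries. Its
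second time derivatives occur in the invertible combination
$(\ddot h_{ij}-h_{ij}h^{lr}\ddot h_{lr})/2$. Hence, the equations $\mathcal E_{ij}=0$ and
$\dot\rho=-(\rho+p)\nabla\cdot u$ form a smooth autonomous system for
$a_\parallel,a_\perp,\zeta$, their velocities, and $\rho$. The static universe is an
equilibrium of this system. The traceless part of $\mathcal E^I{}_J=0$ is the matrix equation
$\partial_\mu(\sqrt{-g}\,g^{\mu\nu}e^{-Q}\partial_\nu e^Q)=0$. It linearizes to
$a_0^2\ddot Q=\partial_z^2Q+2\partial_zQ$, or
\begin{equation}
a_0^2\,\ddot\zeta=(2iq-q^2)\,\zeta\,.
\end{equation}
Since $2iq-q^2$ is not real, one of its square roots has a positive real part. Physically, the
wave travels toward shrinking wave fronts and is focused, with no expansion to damp it.

We now use the unstable manifold theorem~\cite{Kelley}. At any equilibrium of a smooth
autonomous system, there is a local invariant manifold tangent to the generalized eigenspace of
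the eigenvalues with positive real part, and the solutions on it converge exponentially to the
equilibrium as $t\to-\infty$. It follows that there is a solution with nonconstant $\zeta$, and
hence nonzero shear, whose deviation from the static state is $O(e^{\gamma t})$. In this
subsection, $\gamma$ denotes some positive constant. The differential equations give the same
bound for all time derivatives.

This solution also obeys the constraints. With $\mathcal E_{ij}=0$, the identity
$\nabla^\mu\mathcal E_{\mu\nu}=0$ reads
\begin{equation}
\partial_t\left(\sqrt{-g}\,\mathcal E^0{}_i\right)=0\,,\qquad
\partial_t\left(\sqrt{-g}\,\mathcal E^0{}_0\right)+\partial_i\left(\sqrt{-g}\,\mathcal E^i{}_0\right)=0\,.
\end{equation}
Since $\mathcal E_{\mu\nu}\to0$ as $t\to-\infty$, we get first $\mathcal E^0{}_i=0$ and then
$\mathcal E^0{}_0=0$.

It remains to arrange $T=T_0$. In Eq.~(\ref{eq:twist}), we take $n=\partial_z/a_\parallel$ and
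$\tilde E_I=a_\perp^{-1}(e^{-Q/2})_{IJ}X_J$, so that $\nabla\cdot n=2/a_\parallel$ and
$\nabla\cdot\tilde E_I=0$. Because $Q$ is symmetric with eigenvalues $\pm|\zeta|$, we have
\begin{equation}
\sigma^1(E_1)+\sigma^2(E_2)=2\Sigma\cos\theta\,,\qquad
\sigma^2(E_1)-\sigma^1(E_2)=2\Sigma\sin\theta\,,
\end{equation}
where $\Sigma=\cosh(|\zeta|/2)/a_\perp$. With $\Gamma^{I3}=\sigma^I$ and $\Gamma^{12}=0$,
Eqs.~(\ref{eq:U}) and (\ref{eq:omega}) give
\begin{equation}
U=\left(\frac{s}{a_\parallel}-\nabla\cdot u\right)u+\left(\dot\psi+\frac2{a_\parallel}\right)n
+2\Sigma\left[s\cos\theta\,E_0-(\cos\theta-\lambda\sin\theta)E_3\right].
\label{eq:Uopen}
\end{equation}
Let $T_*(t)$ be the torsion scalar for $\theta=\psi=0$. It is a smooth function of the
dynamical variables and equals $T_0$ at the equilibrium, so $T_*-T_0=O(e^{\gamma t})$. This
estimate and those below also hold for all time derivatives, and we work at sufficiently
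negative $t$.

For the complex vierbein, $(\lambda,s)=(i,0)$, we set $\psi=0$. Equations~(\ref{eq:T}) and
(\ref{eq:Uopen}) yield
\begin{equation}
T=T_*+\frac{8\Sigma}{a_\parallel}\left(1-e^{-i\theta}\right).
\end{equation}
The condition $T=T_0$ fixes an imaginary angle $\theta=O(e^{\gamma t})$. The vierbein is
complex, like its background, and the metric is real.

For the real vierbeins, $(\lambda,s)=(0,\pm1)$, we use $sE_0-E_3=e^{-s\psi}(su-n)$ and define
$Y=\Sigma(1-e^{-s\psi}\cos\theta)$. Then,
\begin{equation}
T=T_*-4s\left(\dot Y+Y\,\nabla\cdot u\right)+\frac4{a_\parallel}\left(\dot\psi+2Y\right).
\end{equation}
We regard $Y$ as the unknown and choose $\psi=s(a_\parallel Y-e^{\gamma t})$, which cancels
$\dot Y$. Since $\nabla\cdot u=\dot a_\parallel/a_\parallel+2\dot a_\perp/a_\perp$, the
condition $T=T_0$ becomes
\begin{equation}
8\left(\frac1{a_\parallel}-s\,\frac{\dot a_\perp}{a_\perp}\right)Y
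=T_0-T_*+\frac{4s\gamma}{a_\parallel}\,e^{\gamma t}\,.
\end{equation}
Thus, $Y$ and $\psi$ are $O(e^{\gamma t})$. The definition of $Y$ now fixes $\theta$ through
\begin{equation}
\ln\cos\theta=-e^{\gamma t}+a_\parallel Y+\ln\left(1-\frac Y\Sigma\right)
=-e^{\gamma t}\left[1+O(e^{\gamma t})\right],
\end{equation}
where we have used $a_\parallel-1/\Sigma=O(e^{\gamma t})$. The right-hand side is negative, so
$\theta$ is real. It is a smooth function of $\sqrt{-\ln\cos\theta}$ that vanishes at zero, so
it is $O(e^{\gamma t/2})$ with all derivatives.

In both cases, we have an exact solution of Eq.~(\ref{eq:field}) with nonzero shear that tends
to the static one uniformly in space. Hence, \emph{for every $f$ and every barotropic fluid,
the open universe is nonlinearly unstable.}

\section{Fate of the Oscillating Einstein Universe}
\label{sec:osc}

When $\gamma_0^2<0$, the closed universe with $\theta=\psi=0$ oscillates about
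$a_0$~\cite{WuYu,LLG}, and $T$ oscillates with it. One may ask whether a constant $T$ is merely
a fine-tuned alternative. Within the family (\ref{eq:twist}), the opposite is true. Varying the
action (\ref{eq:action}) with respect to $\psi(t)$ and $\theta(t)$, and using
Eq.~(\ref{eq:key}), we obtain the necessary conditions
\begin{equation}
\dot F\sin\theta\cosh\psi=0\,,\qquad\dot F\cos\theta\sinh\psi=0\,.
\end{equation}
If $f''\neq0$, the torsion scalar is therefore forced to be constant as long as
$\sin\theta\neq0$ or $\psi\neq0$.

To see the effect, let $a_{\rm osc}(t)$ be an oscillating solution of small amplitude, with
$p=\mathsf w\rho$ and $\mathsf w>-1/3$. Let it reach its minimum $a_1$ at $t=0$. We have
$\ddot a_{\rm osc}(0)>0$, since otherwise the solution would be static by uniqueness for the
isotropic equations. At $t=0$, we also have $T=T_1\equiv6/a_1^2$ and $\dot T=0$, so
Eq.~(\ref{eq:field}) coincides there with Eq.~(\ref{eq:GR}) evaluated at $T_1$. The
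corresponding function $P$ in Eq.~(\ref{eq:P}) obeys $P(a_1)=0$ and
$P'(a_1)=2\ddot a_{\rm osc}(0)>0$. It is convex, because $\Lambda$ and $\rho/F$ remain positive
at small amplitude. Consequently, the solution $a(t)$ of Eq.~(\ref{eq:GR}) with the same
initial radius, velocity and density expands forever.

For any small constant $\varepsilon>0$, Eq.~(\ref{eq:key}) shows that this $a(t)$ solves the
$f(T)$ equations with
\begin{equation}
\theta=\varepsilon\,,\qquad
\sinh\psi=\frac{3}{4a^2\sin\varepsilon}\int_0^ta\left(\frac{a^2}{a_1^2}-1+\dot a^2\right)dt'\,.
\end{equation}
The integrand is $O(t'^2)$, so $\psi=\dot\psi=\ddot\psi=0$ at $t=0$. At that time, the fluid is
the same as in the oscillating solution, and the vierbein and its first two time derivatives
differ from it only by $O(\varepsilon)$. Yet the metric is independent of $\varepsilon$. Thus,
an arbitrarily small rotation of the initial vierbein replaces the oscillation by unbounded
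expansion.

\section{Conclusions}
\label{sec:concl}

We have examined the Einstein static universe in $f(T)$ gravity beyond linear, homogeneous and
isotropic perturbations. The closed universe is linearly stable exactly for
$1/5<c_s^2<(2m-1)/3$ with $m=T_0f''(T_0)/f'(T_0)$. This window is nonempty in both exponential
models, and it reads $1/5<\mathsf w<-1-2\beta/3$ in the first one. In the full theory, however,
a small boost and rotation of the vierbein hold $T$ fixed, and Eddington's instability returns
at its GR rate for every $c_s^2>-1/3$. The open universe, with either the complex or a real
vierbein, is destabilized by homogeneous gravitational waves for every fluid. Therefore, no
$f(T)$ theory with $f'(T_0)\neq0$ has a stable Einstein static universe filled with a
barotropic fluid. As in GR, the static state can still be the past limit of an emergent
universe, but only as an unstable equilibrium.

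Two limits of our analysis should be noted. For the closed universe with $c_s^2\leq-1/3$, we
have shown instability only at linear order, where the growth rates in Eq.~(\ref{eq:rates}) are
unbounded in $\ell$. For the open universe, our perturbations are homogeneous, like those of
Refs.~\cite{WuYu,LLG}, and we make no claim about perturbations that decay at spatial infinity.

\end{document}
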